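# On the μ-invariants of S-ramified T-split Iwasawa modules

Claude

*Autonomous unpublished manuscript*

**Résumé.** Contrairement à ce qui était conjecturé, l'invariant $\mu$ d'un module d'Iwasawa $S$-ramifié $T$-décomposé peut être non nul dans la $\mathbb Z_\ell$-extension cyclotomique. Pour $\ell$ impair, son rang et ses diviseurs élémentaires $\ell$-primaires peuvent même être prescrits arbitrairement.

**Abstract.** We disprove, for every prime $\ell$, the conjecture that the $S$-ramified $T$-split Iwasawa modules of a cyclotomic $\mathbb Z_\ell$-extension have $\mu=0$. For odd $\ell$, the rank and the $\ell$-primary elementary divisors can be prescribed arbitrarily, over fields whose classical $\mu$-invariant vanishes. The analogue of Washington's theorem fails too. By contrast, Jaulent's cyclotomic conjecture follows for all number fields from the algebraic independence of $\ell$-adic logarithms.

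## Introduction

Let $\ell$ be a prime, $K$ a number field and $K_\infty=\bigcup K_n$ its cyclotomic $\mathbb Z_\ell$-extension. Let $\gamma$ generate $\Gamma=\operatorname{Gal}(K_\infty/K)$, and put $t=\gamma-1$ and $\Lambda=\mathbb Z_\ell[[t]]$.

For large $n$, the exponent of $\ell$ in the class number of $K_n$ is $\mu\ell^n+\lambda n+\nu$. Iwasawa conjectured that $\mu=0$. This holds for abelian fields [FW] and for their Galois $\ell$-extensions [Iw1]. Iwasawa's examples with $\mu>0$ occur in other $\mathbb Z_\ell$-extensions and rest on primes that split completely, which no finite prime does in the cyclotomic tower.

Now let $S$ and $T$ be disjoint finite sets of finite places. Write $\mathcal C\ell^S_T(K_n)$ for the Galois group of the maximal abelian pro-$\ell$-extension of $K_n$ that is unramified outside $S$ and split at $T$ and at infinity. The limit
$$\mathcal C^S_T(K_\infty)=\varprojlim\mathcal C\ell^S_T(K_n)$$
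is a noetherian $\Lambda$-module, with invariants $\rho^S_T,\mu^S_T,\lambda^S_T$. By Jaulent, Maire and Perbet [JMP], the quotient of exponent $\ell^n$ of $\mathcal C\ell^S_T(K_n)$ has order $\ell^{x(n)}$, where
$$x(n)=\rho^S_T\,n\ell^n+\mu^S_T\,\ell^n+O(n).$$

For CM fields these invariants are studied in [JM] and [J2], the latter being devoted to $\lambda^S_T$. For a general field, two conjectures are stated in [J1, §2]. Let $L$ be the set of places above $\ell$.

**Conjecture (μ).** *One always has $\mu^S_T=0$.*

**Cyclotomic conjecture.** *If $S\cup T\supset L$, the characteristic polynomial of the torsion submodule of $\mathcal C^S_T(K_\infty)$ is prime to $\gamma-1$.*

The first extends Iwasawa's conjecture. The second contains those of Leopoldt and Gross–Kuz'min. Our main purpose is to show that the first is false, and that for odd $\ell$ every pair $(\rho,\mu)$ occurs.

We use the discrete valuation ring $\mathcal O=\Lambda_{(\ell)}$, its residue field $\Bbbk=\mathbb F_\ell((t))$, and $\Omega=\mathbb F_\ell[[t]]$. A noetherian $\Lambda$-module $M$ has localisation
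$$M_{\mathcal O}\simeq\mathcal O^\rho\oplus\bigoplus_i\mathcal O/\ell^{m_i},$$
where $\rho$ is its rank, the $\ell^{m_i}$ are its $\ell$-primary elementary divisors, and $\mu=\sum m_i$. We omit $T$ from the notation when it is empty.

## 1. Statement of the main theorem

**Theorem 1 (Main theorem).** *Let $\ell$ be odd.*

*(i) Let $\rho\ge0$ and $m_1,\dots,m_c\ge1$ be integers. There exist an imaginary abelian field $k$, an abelian $\ell$-extension $K/k$ with $\ell$ totally split in $K$, and a set $S$ of $\ell$-adic places of $K$ such that, for every $T$ disjoint from $S$,*
$$\mathcal C^S_T(K_\infty)\sim\Lambda^\rho\oplus\bigoplus_{i=1}^c\Lambda/\ell^{m_i}\oplus Y,\qquad Y\text{ finitely generated over }\mathbb Z_\ell .$$

*(ii) For $\rho=2$, $c=1$ and any $m_1$, one can take for $S$ the set of all places above two places of the maximal real subfield of $k$.*

The classical $\mu$-invariants of $K$ and $K(\zeta_\ell)$ vanish, since these fields are Galois $\ell$-extensions of abelian fields.

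The idea is as follows. Over a CM field $k$, each pair of conjugate places in $S$ contributes to the rank of $X=\mathcal C^S(k_\infty)$. In an abelian $\ell$-extension with group $P$, commutators create new classes indexed by $X\otimes P$. Over $\mathcal O$, the relations among them come from the universal norm units that are trivial at $S$. We choose $K$ so as to prescribe the leading terms of these relations.

A second construction covers $\ell=2$. For odd $\ell$, it gives fields whose Galois closure has degree prime to $\ell$.

**Theorem 2.** *Let $\ell$ be any prime and $m\ge1$. There exist a real cyclic field $F$ of prime degree different from $\ell$, a multiquadratic extension $K/F$, and a set $S$ of $\ell$-adic places of $K$ such that:*

*(i) $\rho^S_T=0$ and $\mu^S_T\ge m$ for every $T$ disjoint from $S$;*

*(ii) for every real abelian field $B$ with $B\cap K=\mathbb Q$, the group $\mathcal C\ell^S(KB)$ is finite, of order at least $\ell^{m[B:\mathbb Q]}$.*

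Washington's theorem bounds the $\ell$-class number of an abelian field in its cyclotomic $\mathbb Z_p$-tower, for $p\ne\ell$. By (ii), it has no analogue for the groups $\mathcal C\ell^S$ of arbitrary number fields, even when these are finite.

Our last result is conditional and is proved in the appendix.

**Theorem 3.** *Assume that $\mathbb Q$-linearly independent $\ell$-adic logarithms of algebraic numbers are algebraically independent. Then the cyclotomic conjecture holds for every number field, and $\rho^S_T$ is given by the group-theoretic formula (6).*

## 2. Semi-local description of the modules

**Lemma 4.** *(i) The module $\mathcal C^S_T(K_\infty)_{\mathcal O}$ depends only on $S\cap L$.*

*(ii) The $\mathbb Z_\ell$-rank of $\mathcal C\ell^S(K_n)$ is $\rho^S\ell^n+O(1)$. The same holds for each isotypic component under a finite group of automorphisms of $K_\infty$ that commutes with $\Gamma$ and preserves $S$.*

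*Proof.* Only finitely many places of $K_\infty$ lie above a given finite place. Tame inertia groups are procyclic, and so are decomposition groups at unramified places. Changing $T$ or $S\setminus L$ therefore changes the module by finitely generated $\mathbb Z_\ell$-modules. This gives (i).

Let $M_n$ be the maximal abelian extension of $K_n$ inside the field cut out by $X=\mathcal C^S(K_\infty)$. The group $\operatorname{Gal}(M_n/K_\infty)=X/(\gamma^{\ell^n}-1)X$ has rank $\rho^S\ell^n+O(1)$. One obtains $\mathcal C\ell^S(K_n)$ from $\operatorname{Gal}(M_n/K_n)$ by dividing out boundedly many inertia groups, each of which embeds in $\Gamma$. This gives (ii). ∎

Let $\mathcal E_K$ be the projective limit of the $\ell$-adic completions of the groups of $\ell$-units of the $K_n$. For $w\in L$, define $\mathcal U_w$ in the same way from the groups $(K_n\otimes_KK_w)^\times$. For $w\notin L$, use their unit subgroups instead. Put $\mathcal U_S=\prod_{w\in S}\mathcal U_w$ and $\mathcal C'=\mathcal C^\emptyset_L$. Class field theory gives an exact sequence
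$$\mathcal E_K\to\mathcal U_S\to\mathcal C^S_{L\setminus S}(K_\infty)\to\mathcal C'(K_\infty)\to0.\tag{1}$$
Removing an $\ell$-adic place $w$ from $S$ divides the third term by the image of $\mathcal U_w$.

If $K_w=\mathbb Q_\ell$, then $\mathcal U_w$ is canonically the module $U$ attached to $\mathbb Q_\ell$, which has rank one. For odd $\ell$ it is free on $\eta=(\eta_n)$, where $\eta_n$ is the norm of $1-\zeta_{\ell^{n+1}}$ to the layer $\mathbb Q_n$. Indeed $\eta_0=\ell$, and $U/tU$ is the group $\ell^{\mathbb Z_\ell}$ of local universal norms. We use $\eta$ to identify $U$ with $\Lambda$.

Until the end of §5, $\ell$ is odd. Let $\Sigma\supset L$ be a finite set of finite places. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$ and infinity. Galois groups act on group rings through the inverse of the tautological character. Kummer theory and the Brauer group give
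$$H^1(G_\Sigma,\Lambda(1))=\mathcal E_K,\qquad 0\to\mathcal C'(K_\infty)\to H^2(G_\Sigma,\Lambda(1))\to\bigoplus_{w\in\Sigma(K_\infty)}\mathbb Z_\ell .\tag{2}$$
Locally, $H^1(\mathbb Q_\ell,\Lambda(1))=U$ and $H^2(\mathbb Q_\ell,\Lambda(1))=\mathbb Z_\ell$. For these standard facts, see [NSW, Ch. VIII and XI].

Put $\mathbb T=\Omega(1)$. Then $H^1(\mathbb Q_\ell,\mathbb T)=U/\ell U=\Omega$. Reduction modulo $t$ sends $z\in\Omega$ to the class of $\ell^{z(0)}$ in $\mathbb Q_\ell^\times/\mathbb Q_\ell^{\times\ell}$.

## 3. Construction of the base field

Let $\theta$ be a character with values in $\mathbb F_\ell$ that cuts out the first cyclotomic layer. Let $\operatorname{rec}_w$ be the local reciprocity map, sending uniformisers to arithmetic Frobenius elements.

We use the following remark twice. If $\zeta_\ell\notin N$, then $N^\times/N^{\times\ell}$ injects into the corresponding group of any abelian extension of $N$. The reason is that a root of an irreducible $X^\ell-y$ generates a non-normal extension.

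**Lemma 5.** *For every $s\ge2$ there is an imaginary abelian field $k$ of degree $2\ell^s$ in which $\ell$ splits completely and for which $\mathcal C'(k_\infty)=0$.*

*Proof.* Start with $k^\circ=\mathbb Q(\sqrt{1-4\ell})$, where $\ell=\pi\bar\pi$ with $\pi+\bar\pi=1$. Its discriminant $D$ satisfies $D\equiv5\pmod 8$ and $|D|<4\ell$. For $D\ne-3$, Dirichlet's formula reads $3h=\sum_{0<x<|D|/2}\left(\frac Dx\right)$. Hence $h<\ell$ in all cases.

Suppose $\mathcal C'(k^\circ_\infty)\neq0$. Then $k^\circ$ has a character $\chi$ of order $\ell$, unramified outside $\ell$, which is a multiple of $\theta$ locally at $\pi$ and at $\bar\pi$, but not globally. We may assume that $\chi$ is trivial at $\pi$. Reciprocity gives $\chi(\operatorname{rec}_{\bar\pi}\pi)=0$. On the other hand $\theta(\operatorname{rec}_{\bar\pi}\pi)\ne0$, because $\pi=1-\bar\pi$ generates the principal units at $\bar\pi$. So $\chi$ is trivial at $\bar\pi$ too, contradicting $\ell\nmid h$. Thus $\mathcal C'(k^\circ_\infty)=0$.

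In $\mathbb Q_1^\times/\mathbb Q_1^{\times\ell}$, written additively, put $\alpha=t^{\ell-2}\eta_1$. Then $t\alpha$ is the class of $\ell$, which is non-zero and killed by $t$. Hence $\alpha$ and $\ell$ are independent, and they remain so over $\mathbb Q(\zeta_{\ell^s})$. The Kummer fields they generate are unramified outside $\ell$, so they do not contain $k^\circ$. By Chebotarev's theorem there is a prime $p$ such that:

- $p$ is inert in $k^\circ$ and splits completely in $\mathbb Q(\zeta_{\ell^s},\ell^{1/\ell^s})$;
- $\alpha$ is not an $\ell$-th power modulo some prime of $\mathbb Q_1$ above $p$.

Let $F$ be the subfield of degree $\ell^s$ of $\mathbb Q(\zeta_p)$, and put $k=k^\circ F$. Then $\ell$ splits completely in $k$.

Let $\mathcal H$ be the Galois group of the maximal pro-$\ell$-extension of $k^\circ_\infty$ that is unramified outside $p$ and split at $\ell$. By (1), $\mathcal H^{\rm ab}/\ell$ is a quotient of $\mathcal U_p/(\ell\,\mathcal U_p+\Lambda\eta)$. Since $p$ is inert and $p\equiv1\pmod\ell$, the module $\mathcal U_p$ is the same for $k^\circ$ as for $\mathbb Q$. Thus $\mathcal U_p/\ell$ is a cyclic $\Omega$-module, and it maps onto its analogue at level 1, which is $\Omega/t^\ell$.

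The image of $t^{\ell-2}\eta$ in this last module is non-zero, so $\eta$ is not divisible by $t^2$ in $\mathcal U_p/\ell$. It follows that $\mathcal H$ is procyclic. Since $k_\infty/k^\circ_\infty$ is totally ramified above $p$, the inertia groups there equal $\mathcal H$. Therefore $\mathcal C'(k_\infty)=0$. ∎

Fix such a field $k$, of degree $2d$ and with real subfield $F$. Let $\mathfrak l_1,\bar{\mathfrak l}_1,\dots,\mathfrak l_d,\bar{\mathfrak l}_d$ be its $\ell$-adic places and $E'$ its group of $\ell$-units. Take for $\gamma$ the image of $1+\ell\in\mathbb Z_\ell^\times$. For a semi-local element $z$, put
$$\xi_h(z)=z_{\mathfrak l_h}-z_{\bar{\mathfrak l}_h}.$$

**Lemma 6.** *(i) Localisation identifies $\mathcal E_{k,\mathcal O}$ with the common kernel of $\xi_1,\dots,\xi_d$ in $\mathcal O^L$.*

*(ii) For each $h$ there is a character $\chi_h:G_L\to\mathbb F_\ell$ such that $\chi_h(\operatorname{rec}_w\ell)$ equals $1$ at $\mathfrak l_h$, $-1$ at $\bar{\mathfrak l}_h$, and $0$ at the other $w\in L$. The characters $\theta,\chi_1,\dots,\chi_d$ are independent.*

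*(iii) The module $H^1(G_\Sigma,\mathbb T)=\mathcal E_k/\ell$ is $\Omega$-free. The bottom component $y\mapsto y(0)\in E'/E'^\ell$ is injective on its quotient by $t$. If no place above $\Sigma$ splits in $k_\infty/k_n$, then $t^{\ell^n}$ kills $H^2(G_\Sigma,\mathbb T)$.*

*Proof.* (i) The map $\mathcal E_k\to\mathcal U_L$ is injective by the weak Leopoldt theorem [Iw2]. The minus part of $\mathcal E_k$ is finitely generated over $\mathbb Z_\ell$, since the minus $\ell$-units of $k_n$ have bounded rank. On plus parts, the cokernel embeds in $\mathcal C^L(F_\infty)$. This module is finitely generated over $\mathbb Z_\ell$, by Kummer duality and the Ferrero–Washington theorem for $F(\zeta_\ell)$.

(ii) By (1), $\mathcal C^L(k_\infty)=\mathcal U_L/\mathcal E_k$. By (i), $\xi_h$ modulo $(\ell,t)$ is a $\Gamma$-invariant character of this group, so it extends to $G_L$. Independence holds because $\theta$ kills every $\operatorname{rec}_w\ell$ with $w\in L$.

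(iii) By (2), $H^2(G_\Sigma,\Lambda(1))$ has no $\ell$-torsion and is killed by $\gamma^{\ell^n}-1$. This gives the formula for $H^1(G_\Sigma,\mathbb T)$ and the assertion on $H^2$. The rest follows from the cohomology sequence of $0\to\mathbb T\xrightarrow{t}\mathbb T\to\boldsymbol\mu_\ell\to0$, since $\zeta_\ell\notin k$. ∎

## 4. Prescribing the relations by reciprocity

Let $a,b$ be natural numbers with $a+b\le d$, and put
$$S_k=\{\mathfrak l_1,\dots,\mathfrak l_{d-b}\}\cup\{\bar{\mathfrak l}_1,\dots,\bar{\mathfrak l}_a\}.$$
Let $P=(\mathbb Z/\ell^m)^r$ with $m\geq 1$. The ring $R=\mathcal O[P]$ is local, with maximal ideal $\mathfrak m=(\ell,I)$, where $I$ is the augmentation ideal. We have $I/I^2=\mathcal O\otimes P$ and $I/\mathfrak mI=\Bbbk\otimes P$.

**Proposition 7.** *Let $v_1,\dots,v_b\in\mathbb F_\ell^a$, and let $g_1,\dots,g_b$ generate $P$. There is an extension $K/k$ with group $P$, totally split at $L$, with the following property.*

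*Choose $w_h\mid\mathfrak l_h$ for $h\le a$, and let $u_h$ be the image of $\eta\in\mathcal U_{w_h}$ in $Z=\mathcal C^{S_k}(K_\infty)_{\mathcal O}$. Then $Z$ has a presentation on the generators $u_1,\dots,u_a$,*
$$Z=R^a/(Rf_1+\dots+Rf_b),\qquad f_j\in IR^a .$$
*The image of $f_j$ in $\Bbbk^a\otimes P$ lies in $\Omega^a\otimes P$ and is congruent to $v_j\otimes g_j$ modulo $t$.*

*Proof.* **(a) Choice of the auxiliary places.** Consider $\phi_0:\mathcal E_{k,\mathcal O}\to\mathcal O^{S_k}$. By Lemma 6(i), its kernel is a direct summand of rank $b$. Its image is the common kernel of $\xi_1,\dots,\xi_a$, which is also a direct summand. Hence the kernel of $\mathcal E_k/\ell\to\Omega^{S_k}$ has rank $b$, and it is a direct summand since $\Omega^{S_k}$ is torsion-free. Let $y_1,\dots,y_b$ be a basis of it. By Lemma 6(iii), the $y_j(0)$ are independent in $E'/E'^\ell$.

Put $k^*=k(\zeta_{\ell^{m+1}},E'^{1/\ell^m})$, and fix a primitive $\ell^m$-th root of unity $\zeta$. Identify $\boldsymbol\mu_\ell$ with $\mathbb F_\ell$ by means of $\zeta^{\ell^{m-1}}$. The $y_j(0)$ remain independent over $k(\zeta_{\ell^{m+1}})$. So there are $\sigma_j\in\operatorname{Gal}(\bar k/k)$ which raise $\zeta_{\ell^{m+1}}$ to the power $1+\ell^m$, and at which the Kummer cocycle of $y_i(0)$ has value $\delta_{ij}$.

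An automorphism inverting $\zeta_{\ell^{m+1}}$ acts by $-1$ on $\operatorname{Gal}(k^*/k(\zeta_{\ell^{m+1}}))$. The only characters of order $\ell$ of $\operatorname{Gal}(k^*/k)$ are therefore multiples of $\theta$. By Lemma 6(ii), we can choose $\sigma'_j$ equal to $\sigma_j$ on $k^*$ and such that
$$\big(\chi_h(\sigma_j)-\chi_h(\sigma'_j)\big)_{h\le a}=v_j.\tag{3}$$

Chebotarev's theorem provides distinct primes $\mathfrak q_j,\mathfrak q'_j\nmid\ell$ of $k$, with extensions to $\bar k$, whose Frobenius elements $\varphi_{\mathfrak q}$ agree with $\sigma_j,\sigma'_j$ on $k^*$ and under all the $\chi_h$. Let $Q$ be the set of these primes, and put $\Sigma=L\cup Q$. For $\mathfrak q\in Q$ we have $N\mathfrak q\equiv1+\ell^m\pmod{\ell^{m+1}}$. Define $\operatorname{ind}_{\mathfrak q}$ on the units at $\mathfrak q$, with values in $\mathbb Z/\ell^m$, by
$$x^{(N\mathfrak q-1)/\ell^m}\equiv\zeta^{\operatorname{ind}_{\mathfrak q}x}.$$

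The maps $\operatorname{ind}_{\mathfrak q_j}$ and $\operatorname{ind}_{\mathfrak q'_j}$ agree on $E'$. Moreover $\mathcal C\ell^\emptyset_L(k)=0$, as it is a quotient of $\mathcal C'(k_\infty)$. By class field theory, the map
$$\sum_j(\operatorname{ind}_{\mathfrak q_j}-\operatorname{ind}_{\mathfrak q'_j})\,g_j$$
on the units at $Q$ comes from a surjection $\Psi:G_\Sigma\to P$ that is trivial on the decomposition groups at $L$. Let $K$ be the fixed field of its kernel.

Let $\tau_{\mathfrak q}$ be an inertia element that multiplies the $\ell^m$-th roots of a uniformiser by $\zeta$. The formula for the tame symbol gives
$$\Psi(\tau_{\mathfrak q_j})=-g_j,\qquad\Psi(\tau_{\mathfrak q'_j})=g_j.\tag{4}$$

**(b) The presentation.** The complex $\mathrm R\Gamma(G_\Sigma,\Lambda[P](1))$ is perfect over $\Lambda[P]$, and it commutes with derived base change to quotient rings [FK, Prop. 1.6.5]. By Shapiro's lemma, its cohomology is given by (2) for $K$.

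Put $\omega=t^{\ell^{m-1}}$. By Lemma 6(iii), $\omega$ kills $H^2(G_\Sigma,\mathbb T)$. Also $H^0(G_\Sigma,\mathbb T)=0$. So the fibre of our complex over $\Bbbk$ is concentrated in degree 1. Over the local ring $R$, the complex is thus a free module placed in degree 1. Consequently $\mathcal C'(K_\infty)_{\mathcal O}=0$, and $\mathcal E_{K,\mathcal O}$ is $R$-free and commutes with base change. By (1) and Lemma 4(i), $Z$ is the cokernel of a map
$$\phi:\mathcal E_{K,\mathcal O}\to R^{S_k}$$
of free $R$-modules, which reduces to $\phi_0$ modulo $I$.

Choose a basis $x_1,\dots,x_d$ of $\mathcal E_{k,\mathcal O}$ such that $x_1,\dots,x_b$ is a basis of $\ker\phi_0$, with $x_j\equiv\omega y_j\pmod\ell$ for $j\le b$. Lift it to an $R$-basis $(\tilde x_j)$ of $\mathcal E_{K,\mathcal O}$. The $\phi(\tilde x_j)$ with $j>b$, together with the generators $\eta$ at $w_1,\dots,w_a$, form a basis of $R^{S_k}$. For $j\le b$, let $f_j\in IR^a$ consist of the coordinates of $\phi(\tilde x_j)$ on these last $a$ vectors. This gives the presentation.

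**(c) Reduction to a cocycle.** Fix $j\le b$ and a homomorphism $\psi:P\to\mathbb F_\ell$, viewed also as a character of $G_\Sigma$. Let $\mathbb T_\psi$ be the base change of $\Lambda[P](1)$ under
$$\Lambda[P]\to\Omega[\epsilon]/(\epsilon^2),\qquad g\mapsto1+\psi(g)\epsilon .$$
It is an extension of $\mathbb T$ by $\epsilon\mathbb T$. Let $y$ be a cocycle representing $y_j$. Since $\omega$ kills $H^2(G_\Sigma,\mathbb T)$, the cocycle $\omega y$ lifts to a cocycle
$$\tilde y=\omega y+\epsilon z:G_\Sigma\to\mathbb T_\psi .$$

At $w\in L$ the character $\psi$ is trivial, so $z$ restricts to a cocycle, with class $z_w\in\Omega$. For $w\in S_k$, the class of $\tilde y$ is $\epsilon z_w$.

After inverting $t$, the class of $\tilde y$ and the image of $\tilde x_j$ differ by an element of $\epsilon H^1(G_\Sigma,\mathbb T)[1/t]$. Every $\xi_h$ kills the localisation of such an element. Hence $\psi$, applied to the $h$-th coordinate of $f_j$ in $\Bbbk\otimes P$, gives $\xi_h(z)\in\Omega$. It remains to compute the constant term of $\xi_h(z)$.

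Modulo $t$ we have $\tilde y\equiv\epsilon z$. So $z$ modulo $t$ is a global cocycle with values in $\boldsymbol\mu_\ell$. Let $\beta\in k^\times/k^{\times\ell}$ be its class. It equals $\ell^{z_w(0)}$ at $w\in L$, and its valuations outside $\Sigma$ are divisible by $\ell$. The reciprocity law $\sum_w\chi_h(\operatorname{rec}_w\beta)=0$ becomes
$$\xi_h(z)(0)=-\sum_{\mathfrak q\in Q}\operatorname{ord}_{\mathfrak q}(\beta)\,\chi_h(\varphi_{\mathfrak q}).\tag{5}$$

**(d) The tame computation.** Fix $\mathfrak q\in Q$, and drop it from the notation. The cocycle $\tilde y$ defines an affine action of the decomposition group on $\mathbb T_\psi$. This action factors through the maximal pro-$\ell$ quotient, where $\varphi\tau\varphi^{-1}=\tau^{N\mathfrak q}$.

The linear part of $\tau$ is $1-\psi(\tau)\epsilon$. Since $\ell$ is odd, $1+\tau+\dots+\tau^{\ell-1}$ kills $\mathbb T_\psi$, so the affine action of $\tau^\ell$ is trivial. The affine actions of $\varphi$ and $\tau$ therefore commute:
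$$(\varphi-1)\,\tilde y(\tau)=(\tau-1)\,\tilde y(\varphi).$$

On $\mathbb T$, the element $\varphi$ acts by $\nu=(1+\omega)^{-e}$ for some $e\in1+\ell\mathbb Z_\ell$. Thus $\nu-1\equiv-\omega\pmod{t\omega}$. Reading the identity modulo $\epsilon$ gives $y(\tau)=0$. Its $\epsilon$-part is then
$$(\nu-1)\,z(\tau)=-\psi(\tau)\,\omega\,y(\varphi).$$
Divide by $\omega$ and reduce modulo $t$. We obtain
$$\operatorname{ord}_{\mathfrak q}\beta\equiv\psi(\tau_{\mathfrak q})\operatorname{ind}_{\mathfrak q}y_j(0)\pmod\ell .$$

By the choice of the $\sigma_i$ and by (4), this is $-\psi(g_j)$ at $\mathfrak q_j$, $\psi(g_j)$ at $\mathfrak q'_j$, and $0$ at the other primes of $Q$. Now (3) and (5) give $(\xi_h(z)(0))_{h\le a}=\psi(g_j)\,v_j$. As $\psi$ is arbitrary, the proposition follows. ∎

## 5. Proof of the main theorem

Take $m\ge\max(1,m_1,\dots,m_c)$, $a=\rho+2$, $r\ge2c$ and $b=ar-c$. By Lemma 5, choose $k$ with $d\ge a+b$. Let $e_1,\dots,e_r$ be a basis of $P$, and denote the standard basis of $\mathbb F_\ell^a$ also by $u_1,\dots,u_a$. Apply Proposition 7 to the following $b$ tensors:

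- all $u_h\otimes e_n$, except $u_1\otimes e_{c+i}$ and $u_2\otimes e_i$ for $1\le i\le c$;
- the tensors $(u_1+u_2)\otimes(e_i+e_{c+i})$ for $1\le i\le c$.

Their second factors generate $P$. Their span $\mathcal R\subset\mathbb F_\ell^a\otimes P$ has two properties.

(A) The $b$ tensors, together with the $z_i=u_1\otimes e_{c+i}$ for $i\le c$, form a basis of $\mathbb F_\ell^a\otimes P$. Indeed $u_2\otimes e_i\equiv-z_i$ modulo $\mathcal R$.

(B) The multiplication map $\mathcal R\otimes P\to\mathbb F_\ell^a\otimes\operatorname{Sym}^2(P/\ell P)$ is onto. Indeed, the tensors of the first kind yield all monomials except $u_1e_{c+i}e_{c+j}$ and $u_2e_ie_j$ with $i,j\le c$. Modulo the image, these two equal $-u_2e_ie_{c+j}$ and $-u_1e_{c+i}e_j$, which we already have.

Each property asserts that a certain matrix has maximal rank. Both therefore persist for lifts to $\Omega$, and so hold over $\Bbbk$ for the images of the $f_j$.

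The space $I^2/\mathfrak mI^2$ is a quotient of $\Bbbk\otimes\operatorname{Sym}^2(P/\ell P)$. So (B) and Nakayama's lemma give $\sum_jIf_j=I^2R^a$. Hence $Z$ is the quotient of
$$R^a/I^2R^a=\mathcal O^a\oplus(\mathcal O^a\otimes P)$$
by the $\mathcal O$-span of the $f_j$. By (A), the $f_j$ and the $z_i$ form a basis of the free $\mathcal O/\ell^m$-module $\mathcal O^a\otimes P$. Thus
$$Z=\bigoplus_{h=1}^a\mathcal O\,u_h\ \oplus\ \bigoplus_{i=1}^c(\mathcal O/\ell^m)\,z_i .$$

For (i), let $S$ consist of the places of $K$ above $S_k$, with the exception of $w_1$, $w_2$, and the conjugates of $w_1$ under the elements $\ell^{m_i}e_{c+i}$ of $P$. Removing these places divides $Z$ by the $\mathcal O$-span of $u_1$, $u_2$ and the $u_1+\ell^{m_i}z_i$. By Lemma 4(i),
$$\mathcal C^S_T(K_\infty)_{\mathcal O}\simeq\mathcal O^\rho\oplus\bigoplus_{i=1}^c\mathcal O/\ell^{m_i}.$$

For (ii), take $a=2$, $c=1$, $m=m_1$, $d=\ell^2$ and $r=(d-1)/2$, and remove no place. Then $b=d-2$, so $S_k=\{\mathfrak l_1,\bar{\mathfrak l}_1,\mathfrak l_2,\bar{\mathfrak l}_2\}$, and $Z\simeq\mathcal O^2\oplus\mathcal O/\ell^m$. ∎

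## 6. The multiquadratic case

We now prove Theorem 2, so $\ell$ is arbitrary. Fix $\bar{\mathbb Q}\subset\bar{\mathbb Q}_\ell$. We use two transcendence theorems.

- **Baker–Brumer** [Br]: $\ell$-adic logarithms of algebraic numbers that are linearly independent over $\mathbb Q$ are so over $\bar{\mathbb Q}$. In particular, abelian fields satisfy Leopoldt's conjecture.
- **Roy** [Ro, §4, Cor. 2]: consider a $2\times3$ matrix of $\bar{\mathbb Q}$-linear combinations of such logarithms. If its rows are $\bar{\mathbb Q}$-independent and its columns are $\bar{\mathbb Q}$-independent, then it has rank 2.

Put $s=\ell^m+2$, and take a prime $d\ge s+3$. Let $q$ be a prime that splits completely in $\mathbb Q(\zeta_d,\ell^{1/d})$. The subfield $F$ of degree $d$ of $\mathbb Q(\zeta_q)$ is real, and $\ell$ splits completely in it.

By weak approximation, choose $b_1,\dots,b_s\in F$ that are squares at all $\ell$-adic places, with $b_i$ positive at the $i$-th real place and negative at all the others. For $J\subset\{1,\dots,s\}$, the product $\prod_{i\in J}b_i$ is positive at $r_J$ places, where
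$$r_J=|J|\quad(|J|\text{ odd}),\qquad r_J=d-|J|\quad(|J|\text{ even}).$$
So $r_J=1$ for $|J|=1$, and $3\le r_J<d$ for $|J|\ge2$. The field $K=F(\sqrt{b_1},\dots,\sqrt{b_s})$ therefore has group $G=\{\pm1\}^s$ over $F$. Denote the characters of $G$ by $\varepsilon_J$.

Choose two $\ell$-adic places of $F$. Let $S_1$ and $S_2$ be the sets of places of $K$ above them.

**Lemma 8.** *Let $B$ be real abelian with $B\cap K=\mathbb Q$. Then $\mathcal C\ell^{S_1}(KB)$ is finite. The $\varepsilon_J$-component of $\mathbb Q_\ell\otimes\mathcal C\ell^{S_1\cup S_2}(KB)$ has dimension $[B:\mathbb Q]$ if $|J|=1$, and vanishes otherwise.*

*Proof.* Take first $J=\emptyset$. By Leopoldt's conjecture, the only $\mathbb Z_\ell$-extension of $FB$ is the cyclotomic one. It ramifies at all $\ell$-adic places, so this component vanishes.

Now let $J\ne\emptyset$ and $\chi=\varepsilon_J\psi$, where $\psi$ is a character of $\operatorname{Gal}(B/\mathbb Q)$. Let $\mathbb E$ be the group of all algebraic units, tensored with $\bar{\mathbb Q}$. By Baker–Brumer, the linear map $\log:\mathbb E\to\bar{\mathbb Q}_\ell$ is injective. By the Dirichlet–Herbrand theorem, the $\chi$-eigenspace $\mathbb E^\chi$ of $\operatorname{Gal}(\bar{\mathbb Q}/F)$ has dimension $r_J$.

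Let $\sigma_1,\sigma_2\in\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ induce the two chosen places of $F$. By class field theory, the $\chi$-component of $\bar{\mathbb Q}_\ell\otimes\mathcal C\ell^{S_1\cup S_2}(KB)$ is the cokernel of
$$\bar{\mathbb Q}_\ell\otimes_{\bar{\mathbb Q}}\mathbb E^\chi\to\bar{\mathbb Q}_\ell^{\,2},\qquad e\mapsto(\log\sigma_1e,\ \log\sigma_2e).$$
For $S_1$ alone, one keeps only the first coordinate.

The signature of $\chi$ is not constant, and $\operatorname{Gal}(F/\mathbb Q)$ has prime order. So the conjugates of $\chi$ by $\sigma_1$ and $\sigma_2$ are distinct, and $\sigma_1\mathbb E^\chi\cap\sigma_2\mathbb E^\chi=0$. In a basis of $\mathbb E^\chi$, the $2r_J$ entries of the matrix of our map are thus $\bar{\mathbb Q}$-independent. If $r_J=1$, both entries are non-zero. If $r_J\ge3$, the map is onto by Roy's theorem. Summing over $\psi$ gives the lemma. ∎

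*Proof of Theorem 2.* We treat both assertions together.

- For (i), let $A=\mathcal O$, $X=\mathcal C^{S_1\cup S_2}(K_\infty)_{\mathcal O}$ and $V=U_{\mathcal O}$.
- For (ii), let $A=\mathbb Z_\ell$ and $X=\mathcal C\ell^{S_1\cup S_2}(KB)$. Let $V$ be the pro-$\ell$ group of units of $B\otimes\mathbb Q_\ell$.

The places of $S_2$ give a $G$-equivariant map $\phi:\mathbb Z[G]\otimes V\to X$. By Lemma 8, and by Lemma 4(ii) in case (i), its cokernel is $A$-torsion. By the same lemmas, over the fraction field of $A$ the map $\phi$ is bijective on the components with $|J|=1$ and zero on the others.

Let $\mathbb L\subset\mathbb Z^s$ be the lattice spanned by $G=\{\pm1\}^s$. Over the fraction field, $\phi$ has the same kernel as $\mathbb Z[G]\otimes V\to\mathbb L\otimes V$. Hence the image of $\phi$ modulo torsion is $\mathbb L\otimes\bar V$, where $\bar V=V/V_{\rm tors}$.

Let $g_1=(1,\dots,1)$. For $2\le i\le s$, let $g_i$ have entry $+1$ in positions $1$ and $i$, and $-1$ elsewhere. The map $y\mapsto\big((y_1-y_i)/2\big)_{i\ge2}$ identifies $\mathbb L/\mathbb Zg_1$ with $\mathbb Z^{s-1}$. It sends $g_2,\dots,g_s$ to the rows of the matrix with $0$ on the diagonal and $1$ elsewhere. Hence
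$$\mathbb L/\langle g_1,\dots,g_s\rangle\simeq\mathbb Z/(s-2)=\mathbb Z/\ell^m .$$

Fix $w\in S_2$, and let $S=(S_1\cup S_2)\setminus\{g_1w,\dots,g_sw\}$. The module attached to $S$ is $X/\sum_i\phi(g_i\otimes V)$. It is torsion, and it has $\bar V/\ell^m\bar V$ as a subquotient. The rank of $\bar V$ is $1$ in case (i) and $[B:\mathbb Q]$ in case (ii). ∎

## Appendix: Rank and cyclotomic factors

We prove Theorem 3. Let $N\subset\bar{\mathbb Q}_\ell$ be the Galois closure of $K$, and put $G=\operatorname{Gal}(N/\mathbb Q)$ and $H=\operatorname{Gal}(N/K)$. Let $\bar\tau\in G$ be a complex conjugation, and put $W=\mathbb Q[G/\langle\bar\tau\rangle]$. Let $\Phi\subset G/H$ be the set of embeddings of $K$ that induce a place of $S$. Define $r_S$ as the maximum, over all linear forms $f$ on $W$, of the rank of
$$W^H\to\mathbb Q^\Phi,\qquad y\mapsto(f(\sigma y))_{\sigma\in\Phi}.$$
This maximum is unchanged by extension of scalars. We claim that
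$$\rho^S_T=|\Phi|-r_S.\tag{6}$$

By Lemma 4(i), we may assume $S\cup T\supset L$. Put $X=\mathcal C^S_T(K_\infty)$. The $\mathbb Z_\ell$-rank of $X/tX$ is $\rho^S_T$ plus the number of elementary divisors divisible by $t$. So (6) and the cyclotomic conjecture both follow from
$$\rho^S_T\ \ge\ |\Phi|-r_S\ \ge\ \operatorname{rk}_{\mathbb Z_\ell}X/tX .$$

*First inequality.* Let $\psi$ be a character of $\operatorname{Gal}(\mathbb Q_n/\mathbb Q)$. By Dirichlet–Herbrand, the $\psi$-component of the units of the algebra $N\otimes\mathbb Q_n$ is a $G$-quotient of $\bar{\mathbb Q}_\ell\otimes W$. On its $H$-invariants, localisation at $S$ is $y\mapsto(\log\sigma y)_{\sigma\in\Phi}$, which has rank at most $r_S$. For large $n$, the algebra $K\otimes\mathbb Q_n$ is a product of $\ell^e$ copies of $K_{n-e}$, with $e$ fixed. Summing over $\psi$ and applying Lemma 4(ii) gives the inequality.

*Second inequality.* Let $V$ be the group of $\ell$-units of $N$, tensored with $\mathbb Q$. Let $o$ be the valuation of $\bar{\mathbb Q}_\ell$, and normalise $\log\ell=0$.

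We have $X/tX=\operatorname{Gal}(M/K_\infty)$ with $M/K$ abelian. A $\bar{\mathbb Q}_\ell$-valued additive character of $\operatorname{Gal}(M/K)$ is determined by its components at $L$, and their sum vanishes on $V^H$. At a place of $T\cap L$, the component is a multiple of the logarithm of the local norm. Consequently
$$1+\operatorname{rk}_{\mathbb Z_\ell}X/tX\le|\Phi|+|L|-\varrho(\log).$$
Here $\varrho(f)$ denotes the rank on $V^H$ of the following family of forms:

- $f\circ\sigma$ and $o\circ\sigma$, for $\sigma\in\Phi$;
- $n_w=\sum_{\sigma\mid w}f\circ\sigma$, for $w\in L$.

The kernel of $\log$ on $V$ is the line $V^G$ spanned by $\ell$. By hypothesis, the logarithms of a basis of $V/V^G$ are algebraically independent. So $\varrho(\log)\ge\varrho(f)$ for every rational form $f$ vanishing on $V^G$. It suffices to find such an $f$ with $\varrho(f)\ge r_S+|L|-1$.

Write $V=E\oplus\Pi$ as $G$-modules, where $E$ is the space of units. Write also $\Pi=V^G\oplus\Pi_0$ and $W=E\oplus W^G$. Let $D$ be the decomposition group of $o$ in $G$. The map $y\mapsto(g\mapsto o(gy))$ identifies $\Pi$ with the functions on $D\backslash G$.

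Choose a form $f_0$ on $W$ that attains $r_S$ and is non-zero on $W^G$. Let $f_1$ be its average under $D$, and put $f_2=f_0-f_1$. There is a unique $G$-map $j_1:W\to\Pi$ with $o\circ j_1=f_1$. Put $j=\operatorname{pr}_E+j_1:W\to V$. Since $j_1$ is non-zero on $W^G$, the map $j$ is injective and $V=j(W)\oplus\Pi_0$.

Define $f$ by $f\circ j=f_2$, and $f=o$ on $\Pi_0$. It vanishes on $V^G=j(W^G)$. The embeddings inducing a given place form a $D$-orbit. So the $n_w$ vanish on $j(W^H)$, and they are jointly injective on $\Pi_0^H$, which has dimension $|L|-1$. On $j(W^H)$, the forms $(f+o)\circ\sigma$ correspond to $f_0\circ\sigma$ and have rank $r_S$. Therefore $\varrho(f)\ge r_S+|L|-1$. ∎

## Addendum

These results do not decide Iwasawa's own conjecture, which is the case $S\cap L=\emptyset$. They also do not conflict with [J2], where $K$ is a CM field. We do not control the factor $Y$ in Theorem 1, and for $\ell=2$ we obtain only lower bounds for $\mu$.

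Jaulent proved the cyclotomic conjecture for abelian fields [J1]. For CM fields, he showed it to be equivalent to the conjunction of the Leopoldt and Gross–Kuz'min conjectures [J3]. A proof of the hypothesis of Theorem 3 was announced by OpenAI in 2026; see the account in [Fe]. We have not verified it, and Theorems 1 and 2 do not use it. Bounding an $\ell$-adic rank by specialising algebraically independent logarithms is a classical device, found in the work of Waldschmidt, Jaulent and Roy.

Positive cyclotomic $\mu$-invariants have been known for Selmer groups of elliptic curves since Mazur [Ma]. In our first construction, the term $X\otimes P$ is familiar from the central class fields of Scholz and Fröhlich. The choice of auxiliary primes is of Gras–Munnier type. The use of connecting maps to compute graded pieces of Iwasawa modules follows Sharifi [Sh]. Lemma 5 combines Gold's criterion for imaginary quadratic fields with the cyclotomic-unit description of tame modules in [IMO].
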